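# Sharp bounds for Kloosterman sums on Sp(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal exponent in the bound $\mathrm{Kl}_w\ll (C_1C_2)^{\vartheta+\varepsilon}$ for the three non-trivial Weyl elements in the Kuznetsov formula for $\mathrm{Sp}(4)$. It is $31/42$ for the long element and $3/4$ for the two elements of length three. The previous exponents were $7/8$ and $5/6$. In particular, the square-root cancellation expected by Man for the long element does not hold.

## 1. Introduction

Let $O=\mathbb Z_p$, let $|\cdot|$ be the $p$-adic absolute value, and let $\psi$ be the character of $\mathbb Q_p/O$ with $\psi(p^{-k})=e^{2\pi i/p^k}$. As in [M], let $U\subset \mathrm{Sp}_4(\mathbb Q_p)$ consist of the matrices $\begin{pmatrix}U_0&*\\0&U_0^{-T}\end{pmatrix}$ with $U_0$ upper unitriangular. Put $u_\alpha=u_{12}$, $u_\beta=u_{24}$ and $U_w=U\cap w^{-1}U^Tw$.

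For $h\in \mathrm{SL}_2$ let $\phi_\alpha(h)=\mathrm{diag}(h,h^{-T})$, and let $\phi_\beta(h)$ act by $h$ on coordinates $2$ and $4$. We represent the simple reflections by the images of $\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. For $r,s\ge0$ and $n_{w,r,s}=\mathrm{diag}(p^{-r},p^{r-s},p^r,p^{s-r})\,w$, the local Kloosterman sum is
$$\mathrm{Kl}_w(r,s)=\sum_{u\,n_{w,r,s}\,u'}\psi(m_1u_\alpha+m_2u_\beta+n_1u'_\alpha+n_2u'_\beta),$$
summed over $U(O)\backslash\big(Un_{w,r,s}U_w\cap \mathrm{Sp}_4(O)\big)/U_w(O)$. Other sign conventions for $w$ at most replace $m_1$ by $-m_1$. For the long element $w_0$ our sum is exactly that of [M].

The sum depends only on $m_1,n_1 \bmod p^r$ and $m_2,n_2\bmod p^s$, so we may assume that $m_i,n_i\in O$ are non-zero. The global sum with moduli $C_1,C_2$ is the product of the local sums with $p^r\|C_1$ and $p^s\|C_2$, in which the $m_i$ are multiplied by units.

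### Previous results

The trivial bound is $p^{r+s}$ (Dąbrowski–Reeder [DR]). For $p\nmid m_1m_2n_1n_2$, Man [M, Theorem 1.1] proved
$$\mathrm{Kl}_{w_0}(r,s)\ll (s+1)\,p^{\frac r2+\frac{3s}4+\frac12\min(r,s)},$$
$$\mathrm{Kl}_{s_\alpha s_\beta s_\alpha}(r,r)\ll p^{5r/3},\qquad \mathrm{Kl}_{s_\beta s_\alpha s_\beta}(r,2r)\ll p^{5r/2}.$$
He also treated all other moduli and characters, and stated that square-root cancellation is expected for $w_0$.

Power savings have since been proved for $\mathrm{GL}(n)$ by Blomer–Man [BM] and Linn [Li]. Cai–Chai–Liu–Yang [CCLY], following [CCL, CLYY], proved a power saving for the long element of every split group, at any level, with constants that may depend on $p$. To my knowledge, Man's exponents have remained the best for the sums above.

### New results

Put
$$L=1+r+s,\qquad A=m_1n_1p^{s-2r},\qquad B=m_2n_2p^{2r-2s}.$$
Let $E=\max(1,|A|)^{1/12}$ if $|16A+27B|<|16A|$, and $E=1$ otherwise.

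**Theorem 1.** *For every prime $p$, with absolute implied constants:*

(a) $\mathrm{Kl}_{w_0}(r,s)\ll L^4E\,p^{r+s}\min\big(|AB|^{-1/2},\,|A|^{-5/8}|B|^{-3/8}\big)$.

(b) $\mathrm{Kl}_{s_\alpha s_\beta s_\alpha}(r,s)\ll L\,|m_1m_2n_1|^{-1/2}p^{3r/2}$ *if $r=s$, and* $\ll L\,|m_1m_2n_1|^{-1}p^{\min(s,2r-s)}$ *otherwise.*

(c) $\mathrm{Kl}_{s_\beta s_\alpha s_\beta}(r,s)\ll L\,|m_1^2m_2n_2|^{-3/8}p^{9r/4}$ *if $s=2r$, and* $\ll L\,|m_1^3m_2^2n_2|^{-1/2}p^{(r+s)/2}$ *otherwise.*

For $p\nmid 6m_1m_2n_1n_2$, part (a) reads
$$\mathrm{Kl}_{w_0}(r,s)\ll L^4\min\big(p^{r+s/2},\,p^{r/2+7s/8}\big),\tag{1}$$
with an extra factor $p^{r/18}$ only when $4r=3s$ and $p\mid 16m_1n_1+27m_2n_2$.

**Corollary 2.** *Let $g_i=(m_i,C_i)(n_i,C_i)$. The global sum for $w_0$ is*
$$\ll_\varepsilon g_1^{11/21}g_2^{11/28}(C_1C_2)^{31/42+\varepsilon}.$$
*For fixed non-zero $m_i,n_i$, the global sums of length three are $\ll (C_1C_2)^{3/4+\varepsilon}$.*

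**Theorem 3 (optimality).** *Let $p\ge5$.*

(a) *If $(m_1,m_2,n_1,n_2)=(-27,16,1,1)$ and $k$ is a positive multiple of $6$, then*
$$\mathrm{Kl}_{w_0}(3k,4k)=2\cos(20\pi/p^k)\,p^{31k/6}+O(k^4p^{5k}).$$

(b) *Let $p\ge11$, let $j,l\ge2$ be even, and let $(r,s)=(3j+l,4j)$ or $(3j,4j+l)$. For some $m_i,n_i$ prime to $p$, the sum $\mathrm{Kl}_{w_0}(r,s)$ has modulus $\gg_p\min(p^{r+s/2},p^{r/2+7s/8})$.*

(c) *Let all $m_i,n_i$ equal $1$. If $r\ge4$ is even and $3\nmid r$, then $\mathrm{Kl}_{s_\alpha s_\beta s_\alpha}(r,r)=p^{3r/2}$. If $p\equiv3\pmod 4$ and $k\ge2$ is even, then $\mathrm{Kl}_{s_\beta s_\alpha s_\beta}(2k,4k)=2\cos(8\pi/p^k)\,p^{9k/2}$.*

So the exponents $31/42$ and $3/4$ cannot be lowered. Moreover, for fixed $p\geq 11$, the bound (1) is sharp up to $L^4$ within a bounded distance of every $(r,s)$. I do not claim optimal dependence on highly divisible $m_i,n_i$, for which [M] can be better.

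The proof starts from the stratification of [DR], which [BM] first used to obtain cancellation. For $w_0$ we reduce each main stratum to a one-dimensional integral, whose worst critical point is cubic. A stationary phase analysis for $\mathrm{GL}(3)$ is due to Dąbrowski–Fisher [DF].

**Notation.** Put $\zeta=(1-1/p)^{-1}$. Write $\langle z\rangle=\max(1,|z|)$ for $z\in\mathbb Q_p$, and $\langle X\rangle=\max(1,X)$ for a real size $X$. A *shell* is a set $\{|x|=X\}$, and $\mathbb E$ denotes a mean with respect to Haar measure.

## 2. Explicit formulas

Fix a reduced word $w=s_{i_1}\cdots s_{i_l}$ with $i_j\in\{\alpha,\beta\}$, and put $\xi_j=s_{i_1}\cdots s_{i_{j-1}}(i_j)$. Given $\mathbf k\in\mathbb Z_{\ge0}^l$, put $c_j=p^{k_j}$ and choose independent random pairs $(a_j,d_j)$ as follows.

- If $k_j\ge1$, then $d_j$ is uniform in $O^\times$ and $a_j=1/d_j$.
- If $k_j=0$, then $a_j$ and $d_j$ are independent and uniform in $O$.

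Put $b_j=(a_jd_j-1)/c_j$ and $g=\prod_j\phi_{i_j}\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix}\in\mathrm{Sp}_4(O)$. The next lemma is a version of the stratification in [DR].

**Lemma 4.** *If $\sum k_j\xi_j^\vee=r\alpha^\vee+s\beta^\vee$, then $g=u\,n_{w,r,s}\,u'$ with $u\in U$, $u'\in U_w$. Summing over these $\mathbf k$,*
$$\mathrm{Kl}_w(r,s)=p^{r+s}\sum_{\mathbf k}\zeta^{-\#\{j:\,k_j>0\}}I_{\mathbf k},\tag{2}$$
*where $I_{\mathbf k}=\mathbb E\,\psi(W)$ and $W=m_1u_\alpha+m_2u_\beta+n_1u'_\alpha+n_2u'_\beta$.*

*Proof.* The $j$-th factor of $g$ is $x_{i_j}(a_j/c_j)\,\nu_j\,x_{i_j}(d_j/c_j)$, where $x_i$ is the root subgroup and $\nu_j=i_j^\vee(1/c_j)s_{i_j}$. The word is reduced and $\nu_1\cdots\nu_l=n_{w,r,s}$, which gives the first claim.

Fix the values taken by $a_j$ when $k_j=0$. We claim that $(k_j,d_j)_j\mapsto u'$ is a bijection onto $U_w$, and that it multiplies additive Haar measure by $p^{\sum k_j\mathrm{ht}\,\xi_j^\vee}=p^{r+s}$.

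Write $w=w's_{i_l}$, and let $u''\in U_{w'}$ belong to the first $l-1$ factors. Then
$$u'=\nu_l^{-1}\tilde u\,\nu_l\cdot x_{i_l}(d_l/c_l),$$
where $\tilde u$ is the image of $u''x_{i_l}(a_l/c_l)$ in $(U\cap w'^{-1}Uw')\backslash U\cong U_{w'}$. The map $u''\mapsto\tilde u$ is a measure-preserving bijection. The roots of $U_{w'}$ sum to $\varrho-w'^{-1}\varrho$, where $\varrho$ is the half-sum of the positive roots. So conjugation by $\nu_l$ multiplies measure by $p^{k_l(\mathrm{ht}\,\xi_l^\vee-1)}$. Finally, $(k_l,d_l)\mapsto d_l/c_l$ is a bijection onto $\mathbb Q_p$ that multiplies measure by $p^{k_l}$. The claim follows by induction.

The sum $\mathrm{Kl}_w(r,s)$ is the integral of $\psi(W)$ over the $u'\in U_w$ with $n_{w,r,s}u'\in U\cdot\mathrm{Sp}_4(O)$. By the Iwasawa decomposition, $u'$ determines $(r,s)$. This gives (2) after averaging over the fixed $a_j$. ∎

**The long element.** Take the word $\alpha\beta\alpha\beta$, so that $r=k_1+k_2+k_3$ and $s=k_2+2k_3+k_4$. Multiplying out,
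$$\begin{aligned}
g_{21}&=c_1a_3+d_1a_2c_3,& g_{22}&=(c_1b_3+d_1a_2d_3)a_4+d_1b_2a_3c_4,\\
g_{31}&=-c_1c_2c_3,& g_{32}&=-c_1c_2d_3a_4-(d_1c_3+c_1d_2a_3)c_4,\\
g_{41}&=a_1c_2c_3,& g_{42}&=a_1c_2d_3a_4+(b_1c_3+a_1d_2a_3)c_4 .
\end{aligned}$$
The Bruhat decomposition gives $u_\alpha=-g_{41}/g_{31}$, $u'_\alpha=g_{32}/g_{31}$, $u'_\beta=d_4/c_4$ and
$$u_\beta=\frac{g_{22}g_{31}-g_{21}g_{32}}{g_{31}g_{42}-g_{32}g_{41}}.$$
Hence
$$\begin{aligned}W={}&\frac{m_1a_1}{c_1}+n_1\Big(\frac{c_4d_1}{c_1c_2}+\frac{c_4d_2a_3}{c_2c_3}+\frac{d_3a_4}{c_3}\Big)\\&+m_2\Big(\frac{d_1^2a_2}{c_2}+\frac{2c_1d_1a_3}{c_2c_3}+\frac{c_1^2d_2a_3^2}{c_2c_3^2}+\frac{c_1^2a_4}{c_3^2c_4}\Big)+\frac{n_2d_4}{c_4}.\end{aligned}\tag{3}$$
Call these nine terms $M_1,\dots,M_9$, in order.

**The word $\alpha\beta\alpha$.** Here $r=k_1+k_2+k_3$ and $s=k_2+2k_3$. Since $s_\beta$ normalises $U_w$, we obtain $u$ by setting $(a_4,c_4,d_4)=(0,1,0)$ above. Also $u'_\alpha=d_3/c_3$. Thus
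$$W=M_1+M_5+M_6+M_7+n_1d_3/c_3.\tag{4}$$

**The word $\beta\alpha\beta$.** Number the factors $2,3,4$. Then $r=k_3+k_4$ and $s=k_2+2k_3+k_4$. In this cell $u_\alpha=-g_{42}/g_{32}=(c_2d_3a_4+d_2a_3c_4)/(c_3c_4)$, $u_\beta=a_2/c_2$ and $u'_\beta=d_4/c_4$. Thus
$$W=\frac{m_2}{c_2}a_2+\frac{m_1}{c_3}d_2a_3+\frac{m_1c_2}{c_3c_4}d_3a_4+\frac{n_2}{c_4}d_4.\tag{5}$$

## 3. Tools

Call $p$ *large* if $p\ge5$ and *small* otherwise. For large $p$ put $N=p$. For small $p$ let $N$ be a sufficiently large fixed power of $p$, so that $N\ll1$.

### Classical Kloosterman integrals

Put $\mathcal R(z)=\mathbb E_{y\in O^\times}\psi(zy)$. This equals $1$, $-1/(p-1)$ or $0$ according as $|z|\le1$, $|z|=p$ or $|z|>p$. For $2\le n\le4$, let $K(z_1,\dots,z_n)$ be the mean of $\psi(\sum z_iy_i)$ over units with $y_1\cdots y_n=1$.

We use the following classical facts. They come from Weil and Deligne modulo $p$ (see [K1]) and from stationary phase for higher powers (see [DF]).

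**(K1)** If $|z_1|=\dots=|z_n|=P>1$, then $K\ll P^{-(n-1)/2}$. Otherwise $K=\prod\mathcal R(z_i)\ll\prod\langle z_i\rangle^{-1}$. In particular
$$K(z,z')\ll|z|^{-\theta}\langle z'\rangle^{\theta-1/2}\qquad(1/2\le\theta\le1).\tag{6}$$
For small $p$, (6) also holds for the mean over a residue class to a bounded modulus. Indeed, that mean is $\ll\langle z'\rangle^{-1/2}$ and vanishes unless $|z|\ll\langle z'\rangle$.

**(K2)** If a quadratic character of $y_n$ is inserted, the bounds in the two cases are $P^{-(n-1)/2}$ and $\prod\langle z_i\rangle^{-1/2}$.

**(K3)** (Salié's evaluation.) Let $\omega$ be invariant under $1+4pO$, and suppose that $\max(|a|/X,|b|X)>N$. Then
$$\mathbb E_{|x|=X}\,\omega(x)\psi(a/x+bx)=\zeta\sum_{\sigma^2=ab,\ |\sigma|=|a|/X}|\sigma|^{-1/2}\omega(a/\sigma)\gamma(\sigma)\psi(2\sigma).$$
Here $\gamma(\sigma)=|\sigma|^{1/2}\int_O\psi(\sigma h^2)\,dh$ is bounded and invariant under squares of units. For odd $p$ it is $1$ on shells of even valuation. On the other shells it is a constant of modulus $1$ times the Legendre symbol.

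Define
$$\kappa(y)=\begin{cases}\langle y\rangle^{-1}&|y|\le p,\\ K(p^{-j},p^jy)&|y|=p^{2j},\ j\ge1,\\0&\text{otherwise.}\end{cases}$$
By (K1), for $z,z'\ne0$,
$$\mathbb E\,\psi(za_j+z'd_j)=c\,\kappa(zz'),\tag{7}$$
where $c\ll1$ depends only on $k_j,|z|,|z'|$. When $|zz'|>p$ we can take $c=1$ if $k_j\geq1$ and $|z|=|z'|$, and $c=0$ otherwise. On the shell $|y|=Z$ the function $\kappa$ has these properties.

**(κ1)** $\kappa\ll\langle Z\rangle^{-1/4}$, and its mean over the shell is $\ll\langle Z\rangle^{-1}$.

**(κ2)** If $Z\ge p^2$, then $\kappa$ is constant on balls of radius $Z^{1/2}$ and has mean zero on larger balls in the shell.

**(κ3)** If $Z>N^2$, then $\kappa(y)=\zeta Z^{-1/4}\sum_{\sigma^2=y}\gamma(\sigma)\psi(2\sigma)$.

### Two sums over finite fields

Let $e_p(x)=e^{2\pi ix/p}$ and $S(u)=\sum_{z\in\mathbb F_p^\times}e_p(z+u/z)$. Let $\chi$ be the Legendre symbol, and put
$$f(v,t)=1+v+\frac{(1+v)^2}{vt}.$$

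**Lemma 5.** *For large $p$ and $a,b\in\mathbb F_p^\times$,*
$$\sum_{y\ne0}S(a/y)\,e_p(2y)\,S(y^2)\ll p^{3/2},\qquad \sum_{t\ne0,-1}\ \sum_{v\ne0}S(af(v,t))\,S(b(1+t))\ll p^2.$$

*Proof.* The function $-p^{-1/2}S$ is the trace function of the Kloosterman sheaf. This sheaf is geometrically irreducible of rank $2$, pure of weight $0$, lisse on $\mathbb G_m$, tame at $0$, and has both slopes $1/2$ at $\infty$ [K1]. By Deligne's theorem [De], a weight $0$ sheaf of bounded conductor that is totally wild at some point of $\mathbb P^1$ has trace sum $O(p^{1/2})$. Applying this at $y=0$ gives the first bound.

For the second, put $T=1+t$. The equation $f(v,t)=u$ reads $Tv^2+(T+1-ut)v+1=0$. Its discriminant is
$$\Delta=(T-1)\big(T(u-1)^2-(u+1)^2\big).$$
Since $\sum_uS(au)=0$, our sum equals $\sum_uS(au)\sum_{T\ne0}S(bT)\chi(\Delta)$. Up to $O(p^2)$, this is
$$\sum_{u\ne0,\pm1}S(au)\,F\Big(\frac{(u+1)^2}{(u-1)^2}\Big),\qquad F(y)=\sum_TS(bT)\chi(T-1)\chi(T-y).$$

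The function $F$ is a middle convolution in the sense of Katz [K3]. Let $\mathcal F$ be the middle extension sheaf with trace function $-p^{-1/2}S(bT)\chi(T-1)$. Its Fourier transform is irreducible of rank $3$. Twist this transform by the Kummer sheaf of $\chi$, take the middle extension, and transform back. We obtain a sheaf $\mathcal M$ of weight $0$ and bounded conductor [FKM, §8]. Its trace function $\mu$ satisfies
$$F(y)=cp\,\mu(y)+O(p^{1/2})$$
for a constant $c$ of modulus $1$.

By Laumon's stationary phase theorem [K2, §§7.4–7.5], a Fourier sheaf is tame at all finite points and has all slopes $\le 1$ at $\infty$ if and only if its transform, at $\infty$, is a sum of terms $\mathcal L_{e_p(x\xi)}\otimes(\text{tame})$. The sheaf $\mathcal F$ has this property, and the condition on the transform is preserved by a Kummer twist. So $\mathcal M$ is tame at $y=1$.

Its pullback is therefore tame at $u=\infty$, where the Kloosterman sheaf is totally wild. Deligne's theorem gives $\sum_uS(au)\,\mu\big((u+1)^2/(u-1)^2\big)\ll p$, and the lemma follows. ∎

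### Two oscillatory integrals

**Lemma 6.** *Let $e,e'$ be independent uniform units, and $y=y_0ee'$. Then*
$$\mathbb E\,\psi(z/e+z'/e'+2y)\,\kappa(y^2)\ll\big(\langle z\rangle\langle z'\rangle\langle y_0\rangle\big)^{-1/2}.$$

*Proof.* If $|y_0|>N$, then (κ3) gives
$$\psi(2y)\kappa(y^2)=\zeta|y|^{-1/2}\big(\gamma(y)\psi(4y)+\gamma(-y)\big),\tag{8}$$
and (K2) with $n=3$ applies.

If $|y_0|\le N$, the mean vanishes unless $|z|,|z'|\le N$. This settles small $p$. For large $p$, the mean equals $\mathbb E_yK(z,z'y_0/y)\psi(2y)\kappa(y^2)$. If $|y_0|\le1$, this is $\mathcal R(z)\mathcal R(z')$. If $|y_0|=|z|=|z'|=p$, use Lemma 5. In the remaining case $K=\mathcal R(z)\mathcal R(z')$ and $\kappa\ll p^{-1/2}$. ∎

The next lemma is a standard $p$-adic van der Corput estimate.

**Lemma 7.** *Let $F=\sum F_nz^n$ converge on $O$. Let $j\in\{1,2,3\}$, and suppose that $|F_n|<|jF_j|$ for all $n>j$. Then $\int_O\psi(F)\ll|F_j|^{-1/j}$. If $j=1$ and $|F_1|>1$, the integral vanishes.*

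*Proof.* If $j=1$, then $(F-F_0)/F_1$ is an isometry of $O$. Otherwise let $\mathfrak m=\max|nF_n|$, so that $|F_n|\ll\mathfrak m$ for $n\geq1$. After scaling to norm $1$, the derivative $F'$ reduces to a polynomial of degree $<j$.

If $\mathfrak m\le N$, the claim is trivial or is Weil's bound for a polynomial of degree $\le3$. Suppose $\mathfrak m>N$. By stationary phase, residue classes that are not roots of the reduction contribute $0$, and simple roots contribute $O(\mathfrak m^{-1/2})$.

A double root $z_0$ requires $j=3$ and is the only root. The integral is then $p^{-1}\int_O\psi(F(z_0+pz))\,dz$. The new series satisfies the hypothesis with $|F_3|$ replaced by $p^{-3}|F_3|$, so induction gives the claim with the same constant. ∎

## 4. The elements of length three

In both cases there are at most $L$ strata $\mathbf k$.

**Proof of Theorem 1(b).** In (4), restrict to $|d_1|=\rho_1$ and $|a_3|=\rho_3$. This event has probability at most $\rho_1\rho_3$, and $\rho_i=1$ unless $k_i=0$. If $k_1=0$ the first term of (4) is integral, and if $k_3=0$ the last one is.

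Put $z=m_1/c_1$, $z'=n_1/c_3$ and $y=M_6/2$. The coefficients of $a_2$ and $d_2$ have product $y^2$. By (7) and Lemma 6, the contribution to $I_{\mathbf k}$ is
$$\ll\rho_1\rho_3|zz'y|^{-1/2}=(\rho_1\rho_3)^{1/2}|m_1m_2n_1|^{-1/2}p^{-s/2}.$$
Summing over $\rho_1,\rho_3$ proves the case $r=s$.

The two coefficients have sizes $\rho_1^2|m_2|p^{k_2}$ and $\rho_3^2|m_2|p^{k_2+2(s-r)}$, and $k_1-k_3=r-s$. If $r>s$, then $\rho_1=1$ and the first is strictly larger. If $r<s$, then $\rho_3=1$ and the second is strictly larger. In both cases the mean over $(a_2,d_2)$ is a constant that is $\ll$ the inverse of the larger size. If this constant is non-zero then $|y|\le1$, and the remaining mean is $\mathcal R(z)\mathcal R(z')$. Hence $I_{\mathbf k}\ll|m_1m_2n_1|^{-1}p^{-\max(r,2s-r)}$. ∎

**Proof of Theorem 1(c).** Let $z_1,\dots,z_4$ be the coefficients in (5). If all $k_j\ge1$, then $I_{\mathbf k}=K(z_1,\dots,z_4)$. If some $k_j=0$, the monomials with non-integral coefficient are independent, and each is uniform in $O^\times$ or in $O$. Then $I_{\mathbf k}$ is a product of factors $\mathcal R(z_i)$ and $1_O(z_i)$.

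In all cases
$$I_{\mathbf k}\ll|z_1z_2z_3z_4|^{-3/8}=|m_1^2m_2n_2|^{-3/8}p^{-3r/4}.$$
If $s\ne2r$, then $k_2\ne k_4$, so $|z_2|\ne|z_3|$. Therefore
$$I_{\mathbf k}\ll\prod\langle z_i\rangle^{-1}\le|z_1z_2|^{-1}|z_3z_4|^{-1/2}=|m_1^3m_2^2n_2|^{-1/2}p^{-(r+s)/2}.\qquad∎$$

## 5. The main integral

In this section $A,B\in\mathbb Q_p^\times$ are arbitrary, $\theta\in\{1/2,5/8\}$ and $T=1+t$. Fix $X$. Let $\Omega$ be the set of all $t$ for which $|t|$ and $|T|$ take given non-zero values. Put
$$H(t)=\mathbb E_{|x|=X}\,\psi\Big(\frac Ax+x+\frac{2x}t\Big)\kappa\Big(\frac{x^2T}{t^2}\Big),\qquad J=\int_\Omega\kappa(BT)H(t)\,\frac{dt}{|t|},$$
$$P=|A|/X,\qquad Y=X^2|T|/|t|^2,\qquad Z=|BT|,\qquad \Lambda=|B|^{1/2}|t|.$$

**Proposition 8.** *We have $J\ll E\,|A|^{-\theta}|B|^{\theta-1}$. The factor $E$ can be omitted if $P\le1$.*

We may assume that each of $Y,Z$ is at most $p$ or is an even power of $p$, since otherwise $J=0$. Note that the stronger of the two bounds is $\theta=1/2$ if $|A|\le|B|$, and $\theta=5/8$ otherwise.

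We use the following consequence of (κ2) and (κ3) twice.

**(∗)** Let $p$ be large, let $|T|=1$, and let $H$ be invariant under multiplication of $t$ by $1+pO$. Then $J=0$ unless $\Lambda\le p$. If $\Lambda\le p$ and $|t|<1$, then $\kappa(BT)$ is a combination of at most two functions $\psi(\lambda t)$, with coefficients $O(\langle B\rangle^{-1/4})$. Here $\lambda=0$ if $\Lambda\le1$, and $\lambda^2=B$ if $\Lambda=p$.

### Case 1: $p$ large and $Y\le p$, or $p$ small and $Y\le N^6$

We have $x+2x/t=-x+2xT/t$, with $|x/t|^2=Y/|T|$ and $|xT/t|^2=Y|T|$. So for large $p$,
$$\psi(x+2x/t)=\psi(\pm x),\tag{9}$$
with the sign $+$ if $|T|\ge1$ and $-$ otherwise. Hence
$$J=\langle Y\rangle^{-1}K(A/x,\pm x)\,V,\qquad V=\int_\Omega\kappa(BT)\frac{dt}{|t|}.$$
By (6), the middle factor is $\ll|A|^{-\theta}X^\theta\langle X\rangle^{\theta-1/2}$. Moreover
$$V\ll\begin{cases}\min(1,|T|)\,\langle Z\rangle^{-1}&|T|\ne1,\\ \langle B\rangle^{-1/4}\langle\Lambda\rangle^{-1/2}&|T|=1.\end{cases}\tag{10}$$

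The first line is (κ1). The second follows from (κ1) if $\Lambda<p$, and from (κ2) if $\Lambda>p$. Let $\Lambda=p$ and $|B|=p^{2j}$. Then $K(p^{-j},p^jBT)\ll |B|^{-1/4}$ has mean zero on the ball $tO$, and $\Omega$ omits a proportion at most $2/p$ of this ball. This proves (10).

For small $p$, split the shell $|x|=X$ and $\Omega$ into $O(1)$ balls, so that $\psi(x+2x/t\mp x)\kappa(x^2T/t^2)$ is constant on each product of balls. The integral factors on each product, and (6) still applies. So does (10), because by (κ2) the $t$-integral vanishes unless $Z\ll1$ (if $|T|\ne1$) or $\Lambda\ll1$ (if $|T|=1$).

If $|T|\ne1$, then $X^2=Y\max(|T|,|T|^{-1})$. Using $\langle Z\rangle^{-1}\le|BT|^{\theta-1}$ and $\theta\le5/8$, we get
$$|A|^\theta|B|^{1-\theta}J\ll\max(|T|,|T|^{-1})^{\theta-1/4}\min(1,|T|)\,|T|^{\theta-1}\le1.$$
If $|T|=1$, then $X\ll|t|\le1$. Using $\langle\Lambda\rangle^{-1/2}\le\Lambda^{2\theta-3/2}$, we get $|A|^\theta|B|^{1-\theta}J\ll|t|^{3\theta-3/2}\le1$.

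### Case 2: $p$ large and $Y=p^2$

Now $\kappa(x^2T/t^2)$ depends only on the classes of $x,t,T$ modulo the group $1+pO$.

**(i) $|T|\ne1$.** Here $X^2=p^2\max(|T|,|T|^{-1})$. So $X\ge p^2$, and (9) still holds. By (K3), $J=0$ unless $|A|=X^2$, and then $J$ is $O(|A|^{-1/4}\min(1,|T|))$ times
$$V'=\mathbb E_T\,\kappa(\pm AT^{\mp1})\,\kappa(BT).$$
By (κ2) we may assume $Z\le p^2$. This implies $|B|\le|A|$, so it is enough to treat $\theta=5/8$.

If $|T|>1$, then $|AB|=p^2Z$. For $Z=p^2$, (K1) with $n=4$ gives $V'\ll p^{-3/2}$. For $Z\le p$, (κ1) gives $V'\ll p^{-2}$. Thus $J\ll|A|^{-1/4}|AB|^{-3/8}$, as required.

If $|T|<1$, then $|T|=p^2/|A|$ and $|B/A|=Z/p^2$. Since $|A|\ge p^4$, (κ1) gives
$$J\ll|A|^{-5/4}p^{3/2}Z^{-1/4}\le|A|^{-1}|A/B|^{1/4}\le|A|^{-5/8}|B|^{-3/8}.$$

In the other two subcases $|T|=1$ and $X=p|t|$. Averaging over $x(1+pO)$ shows that $H=0$ unless $P\le p$. By (∗) we may also assume $\Lambda\le p$.

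**(ii) $|t|<1$.** With $y=x/t$ we have $H(t)=\mathbb E_x\psi(A/x+2y)\kappa(y^2)$. By (∗) and Lemma 6,
$$J\ll|B|^{-1/4}(P\Lambda p)^{-1/2}=|AB|^{-1/2}.$$
This suffices unless $|B|<|A|$. In that case $|B|\le1$, because $|A|\le P\le p$. Then $\kappa(BT)=1$, and $x$ and $y$ are independent. So $J\ll\langle P\rangle^{-1}\le|A|^{-5/8}|B|^{-3/8}$.

**(iii) $|t|=|T|=1$.** Here $|B|\le p^2$. Opening $\kappa$ gives
$$H(t)=\mathbb E_{v\in O^\times}K\big(A/x,\;xf(v,t)\big).$$

- Suppose $P\le1$, so $|A|\le p$. Then $K=\mathcal R(xf)$, and $f\equiv0\pmod p$ for at most two classes $v$. So $J\ll p^{-1}\langle B\rangle^{-1/4}$.
- Suppose $|A|=p^2$ and $|B|\le p$. For $v\not\equiv-1$, the map $t\mapsto f(v,t)$ is a bijection onto all but two residue classes. Since $\sum_uS(u)=0$, we get $J\ll p^{-3/2}\langle B\rangle^{-1}$.
- Suppose $|A|=|B|=p^2$. Then $J\ll p^{-2}$ by Lemma 5.

Each of these bounds is $\ll|A|^{-\theta}|B|^{\theta-1}$.

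### The remaining range

From now on $Y\ge p^4$ for large $p$, and $Y>N^6$ for small $p$. Put $N'=p$ for large $p$ and $N'=N^2$ for small $p$. By (κ3),
$$H(t)=\zeta Y^{-1/4}\sum_{\tau^2=T}\mathbb E_x\,\gamma\Big(\frac{x\tau}t\Big)\psi\Big(\frac Ax+x\,\frac{\tau+1}{\tau-1}\Big).\tag{11}$$

### Case 3: $P\le N'$

By (K3), a term of (11) vanishes unless
$$Q:=X\Big|\frac{\tau+1}{\tau-1}\Big|=Y^{1/2}\frac{|\tau+1|^2}{|\tau|}\le N'.$$
This forces $|\tau+1|^2\le1/N$. Hence $|t|=|2(\tau+1)|<1$ and $Q\asymp Y^{1/2}|t|^2$. We claim that
$$J\ll (Y|B|)^{-1/4}\langle P\rangle^{-1/2}\max(1,Q,\Lambda)^{-1/2}.\tag{12}$$

For small $p$ we have $P,Q\ll1$, and $H$ is constant on balls of radius $\gg|t|$. By (κ2), $J=0$ unless $\Lambda\ll1$. So (12) follows from (κ1).

For large $p$, (∗) reduces (12) to a bound for
$$\mathbb E_{x,t}\,\omega(xt)\,\psi(A/x+xt/4+\lambda t),$$
where $\omega$ is trivial or is the Legendre symbol of the unit part. All three terms in the phase have size at most $p$.

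If one term is integral, the other two are independent variables. The mean is then a product of two Gauss or Ramanujan means, which gives (12). If all three have size $p$, average over $t$ first. For trivial $\omega$ the result is $O(1/p)$ outside one class of $x$. For non-trivial $\omega$ we obtain $O(p^{-1/2})$ times a Gauss mean $\mathbb E_{x\in\mathbb F_p^\times}\chi(1+c/x)e_p(a/x)\ll p^{-1/2}$. So the mean is $O(1/p)$, and (12) holds.

Finally $|A|=PY^{1/2}|t|$, so
$$|AB|^{1/2}=(Y|B|)^{1/4}(P\Lambda)^{1/2},$$
$$|A|^{5/8}|B|^{3/8}\asymp(Y|B|)^{1/4}P^{1/2}\Lambda^{1/4}Q^{1/8}(P|t|)^{1/8}.$$
Since $P|t|\ll1$, (12) gives both bounds.

### Case 4: $P>N'$

Apply (K3) to (11). We obtain a sum over $\sigma$ with $|\sigma|=P$ and $\sigma^2=A(\tau+1)/(\tau-1)$. The variable $\sigma$ determines all the others:
$$\tau=\frac{\sigma^2+A}{\sigma^2-A},\qquad t=\frac{4A\sigma^2}{(\sigma^2-A)^2},\qquad y:=\frac{A\tau}{\sigma t}=\frac{\sigma^4-A^2}{4\sigma^3},\qquad\frac{dt}t=-2\tau\frac{d\sigma}\sigma.$$
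Let $\Sigma=\{\sigma:|\sigma|=P,\ t\in\Omega\}$. On $\Sigma$ we have $|y|=Y^{1/2}$, and
$$J=\zeta^2\int_\Sigma|\sigma y|^{-1/2}\Big|\frac{2\tau}\sigma\Big|\,\gamma(\sigma)\gamma(y)\,\kappa(B\tau^2)\,\psi(2\sigma)\,d\sigma.$$

Put $D=|\sigma^2-A|$, which is constant on $\Sigma$, and $D_0=\max(P^2,|A|)$. Let $\delta\le\delta_1$ be the distances from $\Sigma$ to the zeros in $\overline{\mathbb Q}_p$ of $\sigma(\sigma^4-A^2)$ and of $\sigma(\sigma^2-A)$ respectively. Then
$$\delta\asymp\min(P,Y^{1/2}),\qquad\delta_1\asymp PD/D_0,$$
with equality for odd $p$.

For large $p$ put $\epsilon_0=\epsilon=1/p$. For small $p$ choose a small absolute constant $\epsilon_0$, then a much smaller $\epsilon$, and then take $N$ large. Partition $\Sigma$ into balls of radius $\epsilon\delta$. On each ball, $\sigma$ and $\sigma^2\pm A$ vary by factors in $1+4pO$, so the factors $\gamma$ are constant.

If $Z\le N^2$, then $\kappa(B\tau^2)$ is constant on these balls for large $p$, and on balls of radius $\epsilon\delta/N$ for small $p$. The integral of $\psi(2\sigma)$ over each such ball vanishes, so $J=0$.

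If $Z>N^2$, then (κ3) gives
$$J=\frac{\zeta^3|4|}{|B|^{1/4}D}\sum_{\lambda^2=B}\int_\Sigma\gamma(\sigma)\gamma(y)\gamma(\lambda\tau)\,\psi(\Phi(\sigma))\,d\sigma,\qquad\Phi=2\sigma+2\lambda\frac{\sigma^2+A}{\sigma^2-A}.\tag{13}$$
With $G=4\lambda A\sigma/(\sigma^2-A)^2$, we have
$$\Phi'=2(1-G),\qquad\Phi''=\frac{2G\,(3\sigma^2+A)}{\sigma(\sigma^2-A)},\qquad\Phi'''=-\frac{24G\,(\sigma^2+A)}{(\sigma^2-A)^2}.$$
On a ball $\sigma_0+hO$ with $|h|\le\epsilon\delta_1$, write $\Phi(\sigma_0+hz)=\sum F_nz^n$. Expanding $G$ gives
$$|nF_n|\le|2hG(\sigma_0)|\,(|h|/\delta_1)^{n-1}\qquad(n\ge2).$$
This verifies the hypothesis of Lemma 7 in each application below.

If $|1-G(\sigma_0)|>\epsilon_0$, a ball of the partition contributes $0$, by Lemma 7 with $j=1$. We claim that what remains of (13) is a bounded combination of $O(1)$ integrals of $\psi(\Phi)$ over balls of radius at most $\epsilon\delta_1$ on which $|1-G|\le\epsilon_0$.

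For small $p$ this is clear. Indeed $\Sigma$ lies within $O(\delta)$ of five points, so the partition has $O(1)$ balls. For large $p$ there are three possibilities.

- If $|\tau|=1$, the balls are the classes $\sigma(1+pO)$. The condition $G\equiv1\pmod p$ is a non-trivial equation of degree at most $4$ for the leading digit of $\sigma$.
- If $|\tau|>1$, then $\sigma=\sigma_1+\eta$ with $\sigma_1^2=A$ and $|\eta|=\delta$. The condition is $\lambda\sigma_1/\eta^2\equiv1$, which leaves at most four balls.
- If $|\tau|<1$, then $\Sigma$ consists of the two annuli $|\sigma\mp\sqrt{-A}|=\delta$, and $\delta\le\delta_1/p$. If $G\equiv1$ at one point of an annulus, this holds throughout it. Then $y/(\lambda\tau)=A/(G\sigma^2)\equiv-1$, so $\gamma(y)\gamma(\lambda\tau)=1$. The weight is thus constant on the annulus, which is a difference of two balls.

This proves the claim. On the remaining balls $|G|=1$, so $D^2\asymp|\lambda A|P$. These balls are of two kinds.

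*Quadratic balls: $|3\sigma_0^2+A|>\epsilon_0D_0$.* Here $|\Phi''(\sigma_0)|\asymp1/\delta_1$, so the integral is $\ll\delta_1^{1/2}$ by Lemma 7. The contribution to $J$ is at most of order
$$|B|^{-1/4}D^{-1}\delta_1^{1/2}\asymp|AB|^{-1/2}(D/D_0)^{1/2}.\tag{14}$$
Now $D\le D_0$, and $(D/D_0)^2\asymp|\lambda A|P/D_0^2\le|B/A|^{1/2}$. So (14) is $\ll|A|^{-\theta}|B|^{\theta-1}$ for both values of $\theta$.

*Cubic balls: $|3\sigma_0^2+A|\le\epsilon_0D_0$.* Here $A/\sigma_0^2$ is close to $-3$. Since $G$ is close to $1$, the ratio $\lambda/\sigma_0$ is close to $-4/3$. Hence $|16A+27B|<|16A|$. Also $\delta_1\asymp P\asymp|A|^{1/2}$ and $|\Phi'''(\sigma_0)|\asymp P^{-2}$. By Lemma 7 the integral is $\ll P^{2/3}\asymp E\,\delta_1^{1/2}$, so the contribution is $\ll E$ times (14).

This proves Proposition 8. The factor $E$ arises only from cubic balls. ∎

## 6. Proof of Theorem 1(a) and Corollary 2

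There are at most $L^2$ strata. So it suffices to prove that
$$I_{\mathbf k}\ll L^2E\,|A|^{-\theta}|B|^{\theta-1}\qquad(\theta=1/2,\ 5/8).$$
Since $|A|^\theta|B|^{1-\theta}\le p^{r+s}$, we may discard events of probability $O(p^{-r-s})$.

**Strata with $k_3\ge1$.** In (3) put
$$x=M_2=\frac{n_1c_4d_1}{c_1c_2},\qquad t=\frac{n_1c_3c_4d_3}{m_2c_1^2}.$$
Then $M_6=2x/t$. The coefficients of $a_2$ and $d_2$ have product $x^2T/t^2$, and those of $a_4$ and $d_4$ have product $BT$. After we discard $|T|<p^{-r-s}$, the quantity $|T|$ takes at most $L$ values.

If $k_1\ge1$, then $M_1=A/x$. By (7), $I_{\mathbf k}$ is a combination, with bounded coefficients, of at most $L$ integrals $J$. Proposition 8 gives the bound.

If $k_1=0$, then $M_1$ is integral. On the event $|d_1|=p^{-j}$, which has probability at most $p^{-j}$, we may replace $M_1$ by the integral quantity $p^jA/x$. Proposition 8 applies with $p^jA$ in place of $A$, and with $P\le1$. It remains to sum the convergent series $\sum_jp^{-j+j\theta}$.

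**Strata with $k_3=0$.** The term $M_4$ is integral. We can also drop $M_3,M_6,M_7$. If $k_2=0$, they are integral. If $k_2\ge1$, they are absorbed into $M_2+M_5$ by taking $d_1+c_1d_2a_3$ as the new variable $d_1$. This substitution preserves the measure and $\psi(M_1)$. So we may take
$$W=z_1a_1+z_2d_1+z_5d_1^2a_2+z_8a_4+z_9d_4,$$
where $z_1z_2=A$, $z_8z_9=B$ and $z_2z_8=n_1c_1z_5$.

On $|d_1|=\rho$, the mean over $a_2,a_4,d_4$ is a constant of size
$$\ll(\rho^2|z_5|)^{\theta-1}|z_9|^{\theta-1}\le|B|^{\theta-1}\big(\rho^2|z_2|p^{k_1}\big)^{\theta-1}.$$

If $k_1=0$, then $|A|\le|z_2|$, and the $d_1$-integral over this shell is $\ll\rho(\rho|z_2|)^{1-2\theta}$. So each of the $L$ relevant shells contributes $\ll|A|^{-\theta}|B|^{\theta-1}$.

If $k_1\ge1$, then $\rho=1$, and the $d_1$-mean is $K(z_1,z_2)$. It vanishes unless $|z_2|\le p^{k_1}$. By (6),
$$|A|^\theta|B|^{1-\theta}I_{\mathbf k}\ll\langle z_2\rangle^{3\theta-3/2}p^{k_1(\theta-1)}\le p^{k_1(4\theta-5/2)}\le1.$$
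This proves Theorem 1(a). ∎

**Proof of Corollary 2.** Put
$$\Theta=|A|^{4/7}|B|^{3/7}=|m_1n_1|^{4/7}|m_2n_2|^{3/7}p^{2(r+s)/7}.$$
Since $1/2<4/7<5/8$, the minimum in Theorem 1(a) is at most $\Theta^{-1}$. If $E>1$ then $|A|\asymp|B|$, so $E\ll\langle\Theta\rangle^{1/12}$. Using the trivial bound when $\Theta\le1$, we get
$$\mathrm{Kl}_{w_0}(r,s)\ll L^4p^{r+s}\Theta^{-11/12}=L^4|m_1n_1|^{-11/21}|m_2n_2|^{-11/28}p^{31(r+s)/42}.$$
By periodicity we may assume $|m_1|,|n_1|\ge p^{-r}$ and $|m_2|,|n_2|\ge p^{-s}$. Now multiply over $p\mid C_1C_2$ and use the divisor bound. The statement for length three follows in the same way from Theorem 1(b) and (c). ∎

## 7. Proof of Theorem 3

**(a)** Here $A=-27p^{-2k}$ and $B=16p^{-2k}$. By §§5–6, everything except the cubic balls contributes $O(k^4p^{5k})$.

The cubic balls are $\sigma_0(1+pO)$ with $(\sigma_0,\lambda)=\pm(3,-4)p^{-k}$. On them $\tau\equiv-1/2$, $t\equiv-3/4$ and $P=Y^{1/2}=Z^{1/2}=p^k$. So they occur only for $\mathbf k=(k,k,k,k)$, where both constants in (7) equal $1$. All factors $\gamma$ equal $1$, and $D=p^{2k}$. Direct calculation gives
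$$\Phi(\sigma_0v)=\frac{10}3\sigma_0+\frac{2\sigma_0(v-1)^3}{v^2+3}.$$
After an isometric change of variable, the integral over the ball is
$$p^k\psi(\pm10p^{-k})\int_{pO}\psi(\sigma_0h^3/2)\,dh=p^{2k/3}\psi(\pm10p^{-k}).$$
The mean over $t$ is $\zeta\int dt/|t|$, so the powers of $\zeta$ in (2) and (13) cancel. The cubic balls therefore contribute
$$p^{7k}\cdot p^{-k/2}\cdot p^{-2k}\cdot p^{2k/3}\cdot2\cos(20\pi/p^k)=2\cos(20\pi/p^k)\,p^{31k/6}.$$

**(b)** Take $m_2=n_1=1$, and average over $m_1\in16+pO$ and $n_2\in1+pO$. Let $\mathbf k=(j+l,j,j,j)$ or $(j,j,j,j+l)$ respectively.

By (3), $I_{\mathbf k}$ is a combination of characters $\psi(m_1\xi+n_2\xi')$ with $\langle\xi\rangle=p^{k_1}$ and $\langle\xi'\rangle=p^{k_4}$. The same holds for every stratum. The pair $(k_1,k_4)$ determines the stratum, and ours has $k_1,k_4\ge2$. So our stratum is orthogonal to all the others, and it suffices to bound its mean square from below.

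This stratum is a single integral (13), with all factors $\gamma$ equal to $1$ and $\delta=\delta_1=p^j$. Every ball with $G\equiv1$ is quadratic. By Hensel's lemma it contains exactly one critical point $\sigma_i$, and its integral is $p^{j/2}\psi(\Phi(\sigma_i))$.

Counting both signs of $\lambda$, there are at most $8$ such balls. There is also at least one. For suitable square roots it contains $\sqrt A+2p^{-j}$ in the first case, and $4p^{-j}$ in the second. So the stratum contributes exactly
$$\min\big(p^{r+s/2},p^{r/2+7s/8}\big)\sum_{i=1}^{q}\psi(\Phi_i),\qquad1\le q\le8,$$
where the $\Phi_i$ are the critical values.

Multiplying $m_1$ and $n_2$ by $z^2$, with $z\in1+pO$, multiplies each $\Phi_i$ by $z$. Group the $\Phi_i$ by their classes modulo $p^{-1}O$. Different groups are orthogonal as functions of $z$. Within one group the sum is, up to a phase, a non-empty sum of at most $8$ $p$-th roots of unity. As $p>8$, such a sum is non-zero, so its modulus is $\gg_p1$. This proves (b).

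**(c)** For $s_\alpha s_\beta s_\alpha$ the strata are $(j,r-2j,j)$ with $0\le j\le r/2$.

- For $j=0$ we have $W\equiv a_2(d_1+d_2a_3)^2/p^r \pmod O$, so $I_{\mathbf k}=p^{-r/2}$.
- For $j=r/2$ we have $I_{\mathbf k}=\mathcal R(p^{-j})^2=0$.
- For $0<j<r/2$ we have $j\ne r-2j$ and $r-2j\ge2$. So (8) and (K1) give $I_{\mathbf k}=\zeta p^{j-r/2}\mathcal R(p^{-j})^2$, which vanishes unless $j=1$.

By (2), the total is $p^{3r/2}\big((1-1/p)+1/p\big)=p^{3r/2}$.

For $s_\beta s_\alpha s_\beta$ the strata are $(j,2k-j,j)$. By §4, only $j=k$ contributes. For even $k$, stationary phase gives
$$K(p^{-k},p^{-k},p^{-k},p^{-k})=\zeta^3p^{-3k/2}\sum_{z^4=1}\psi(4z/p^k).$$
Since $p\equiv3\pmod4$, only $z=\pm1$ occur, and (2) gives the stated value. ∎
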